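\documentclass[aps,reprint,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\x}{\mathbf{x}}
\newcommand{\GTN}{\text{GTN}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{An exponential hierarchy of generalized tensor networks\\ in supervised learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized tensor networks use several copies of each input, and have been observed to classify images with a much smaller bond dimension than matrix product states. In this work we prove that every additional copy gives an exponential advantage, measured by the cost function used in training. For each $k$ we construct a labelling of $N$ bits that is represented exactly by a string-bond state with $k+1$ strings of bond dimension $2$. Any network with $k$ copies of each input needs intermediate tensors of size $2^{\Omega(N)}$ to reach a cross-entropy appreciably below that of random guessing. The order of this exponent is optimal. The bound holds for all geometries, local feature maps and real weights, and for every non-negative convex loss. A stretched-exponential bound holds for sums of $N^{c/k}$ such networks, where $c>0$ is a constant. For $L\times L$ images we show that replacing horizontal and vertical strings of bond dimension $D$ by a tree costs a bond dimension $D^{\Theta(L)}$ in the worst case. The proofs rely on an extension of Forster's sign-rank theorem to average convex losses, which requires no bound on the norm of the classifier.
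\end{abstract}

\maketitle

\section{Introduction}

Matrix product states (MPS) and tree tensor networks can be turned into classifiers by contracting them with feature vectors of the data \cite{Stoudenmire,Novikov}. Glasser, Pancotti and Cirac \cite{GPC} enlarged this family by allowing inputs to be copied. Their generalized tensor networks include string-bond states (SBS) \cite{Schuch}, which are products of MPS that visit the variables in different orders. They trained these models by minimizing the cross-entropy, and found numerically that a few strings of small bond dimension compete with a much larger MPS. This raises two questions. Can one prove that a regular network is unable to reach a comparable loss? And does the benefit of copying continue beyond the second copy?

In this work we answer both questions positively. For every $k$ there is an explicit task that $k+1$ strings of bond dimension $2$ solve with arbitrarily small loss, while every network with $k$ copies and subexponential contraction cost has essentially the loss of random guessing. The competing network may choose its geometry, its local features and its weights with full knowledge of the task, so the conclusion does not depend on the training algorithm.

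The usual theoretical argument for copying is that it increases entanglement, or the rank of the network across a bipartition \cite{Deng,Sharir,Levine}. Rank arguments also compare different factorizations of a distribution \cite{Glasser2019}. In algebraic complexity they give lower bounds for chains reading each variable $k$ times, and separate two reads from short sums of read-once chains \cite{Anderson}. For a single copy they extend to much longer sums of chains \cite{Chatterjee} and of trees \cite{Zhu}. These results concern exact representation or Euclidean error. They do not bound the cross-entropy, because a good classifier only needs scores of the right sign and of sufficient size, and these can be arbitrarily far from any prescribed function.

Hierarchies are known in neighbouring models. The closest to ours is due to Thathachar \cite{Thathachar}, who separated Boolean branching programs with $k+1$ and $k$ reads by a size $\exp[\Omega(N^{1/(k+1)})]$ for fixed $k$. His programs may be adaptive, randomized or nondeterministic, but do not carry arbitrary real weights, so the two models are incomparable. Reinhart and De les Coves \cite{Reinhart} obtained a hierarchy in the interaction order of Boltzmann machines, under assumptions on the size of the weights. Our hierarchy has an exponent linear in $N$ at every level and places no condition on the weights.

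Unbounded weights are the main difficulty. Forster's theorem \cite{Forster} allows them, but concerns classifiers that make no error. Exponential bounds on the dimension needed for a small average loss are known for the square loss \cite{Kamath}, and for the hinge loss when the norm of the classifier is bounded \cite{Malach}. Unregularized convex losses were studied in \cite{Daniely} for noisy distributions adapted to the learner. We prove a spectral bound for a fixed noiseless task and all non-negative convex losses, with no norm constraint. We apply it first to the image architectures of \cite{GPC} and then to the hierarchy. All results are analytical, and concern constructed tasks rather than natural data sets.

\section{Generalized Tensor Networks as Classifiers}
\label{sec:model}

We begin by recalling string-bond states, then define the larger class of networks to which our lower bounds apply and the cost functions we consider.

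\subsection{String-bond states}

Let $\x=(x_1,\ldots,x_N)$ be discrete variables. Given a collection of strings, that is, of ordered subsets of the variables, a SBS of bond dimension $D$ is a function
\begin{align}
\prod_s \Tr\Big(\prod_{u\in s}A_{s,u}^{x_u}\Big),
\end{align}
where the $A_{s,u}^{x_u}$ are $D\times D$ matrices. A string is open if its first and last matrices are replaced by a row and a column vector. By a MPS we mean a single open string through all variables. On a square lattice, the 2D-SBS of \cite{GPC} has a string on each row and each column. The snake-SBS has four strings, which cover the lattice by winding along the rows or along the columns.

\subsection{Copies and width}

A \emph{$k$-copy network of width $\chi$} is a rooted binary tree with the following data.
\begin{itemize}
\item Each leaf is assigned a variable and outputs a real vector, of any length, which is an arbitrary function of this variable. Each variable is assigned to at most $k$ leaves.
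\item Each internal node applies a bilinear map to the outputs of its children, and outputs a real vector with at most $\chi$ components. The root outputs a number.
\end{itemize}

The tree describes an order of contraction, so the underlying tensor network may have loops. Indeed, suppose that a tensor network receives at most $k$ feature vectors from each variable, and can be evaluated by pairwise contractions whose results have at most $\chi$ entries. Each contraction is bilinear, and tensors that do not depend on the input can be absorbed into the bilinear maps. We thus obtain a $k$-copy network of width $\chi$. A lower bound on the width is therefore a lower bound on the cost of every contraction order.

A MPS or a binary tree of bond dimension $D$ has one copy and width $D$. A projected entangled pair state on an open $L\times L$ lattice has one copy and width $D^{L+1}$. A SBS with at most $k$ strings through each variable has $k$ copies and width $D^2$. When intermediate vectors are copied, we duplicate the subnetworks that produce them, as in \cite{GPC}, and count the resulting copies of the inputs.

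If two networks of width $\chi$ have the same tree and the same assignment of variables, then their difference has width $2\chi$ and their product has width $\chi^2$. To see this, take the direct sum or the tensor product of the two vectors at every node. Neither operation changes $k$.

\subsection{Cost functions}

We consider uniformly distributed inputs with labels $f(\x)\in\{\pm1\}$. The classifier of \cite{GPC} is $p(y|\x)\propto e^{\GTN(\x,y)}$, where the label $y$ fixes indices of some tensors in the network $\GTN$. It depends only on the score
\begin{align}
F(\x)=\GTN(\x,+1)-\GTN(\x,-1),
\end{align}
which has the same number of copies and at most twice the width. We state our bounds for the score. Its loss is
\begin{align}
\mathcal{L}_\ell(F)=\E_\x\,\ell\big(f(\x)F(\x)\big).
\end{align}
The cross-entropy corresponds to $\ell(z)=\ln(1+e^{-z})$. Throughout, $\ell:\mathbb{R}\to[0,\infty)$ is any convex function. Other examples are the hinge loss $\max(0,1-z)$ and the square loss $(1-z)^2$. Random guessing corresponds to $F=0$ and has loss $\ell(0)$.

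If $f$ is itself a SBS, multiplying one of its tensors by $\tau y$ gives a classifier with cross-entropy $\ln(1+e^{-2\tau})$, which tends to zero as $\tau$ grows.

All our lower bounds come from weights on the inputs that cancel the correlation between label and score. If $0\le w(\x)\le1$ and $\E[wfF]=0$, then
\begin{align}
\mathcal{L}_\ell(F)\ge\E[w\,\ell(fF)]\ge\ell(0)\,\E[w].
\label{eq:jensen}
\end{align}
The second step uses $\ell(z)\ge\ell(0)+cz$, where $c$ is a subgradient of $\ell$ at zero.

\section{Supervised Learning with Low-Rank Scores}
\label{sec:rank}

In this section the input has two parts, so that labels and scores are matrices. We show that if the label matrix has a small spectral norm, a small loss of weight suffices to make the labels orthogonal to any given low-dimensional space of features.

We write $\av{\cdot}$ for the average over the entries of an $M\times M$ matrix. Products and functions inside these brackets are taken entrywise. The spectral norm is $\|\cdot\|$ and the trace norm is $\|\cdot\|_*$.

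\begin{theorem}\label{thm:rank}
Let $H\in\{\pm1\}^{M\times M}$ have $\|H\|=\sigma M$, and let $U\subseteq\mathbb{R}^M$ be a subspace of dimension at most $r$. There are weights $w_{ij}\in[0,1]$ with $\av{w}\ge1-4\sqrt{r\sigma}$ such that
\begin{align}
\sum_i w_{ij}H_{ij}\phi_i=0\quad\text{for all $j$ and all $\phi\in U$}.
\label{eq:balance}
\end{align}
Consequently, every real matrix $F$ of rank at most $r$ satisfies
\begin{align}
\av{\ell(HF)}\ge\big(1-4\sqrt{r\sigma}\big)\,\ell(0).
\label{eq:rankloss}
\end{align}
\end{theorem}

Forster's theorem states that $r\ge1/\sigma$ if all entries of $F$ have the correct sign \cite{Forster}. Equation \eqref{eq:rankloss} shows that a rank of the same order is already needed to reduce the loss by any constant fraction. We first prove it for the hinge loss and then obtain the weights by duality.

\subsection{Rescaling rows and columns}

Large entries of $F$ cannot simply be truncated, since this may increase the rank. We shrink whole rows and columns instead, using the dual of an assignment problem. Scalings of this kind are used for pivoting in numerical linear algebra \cite{Olschowka}.

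\begin{lemma}\label{lem:scale}
For every real $M\times M$ matrix $F$ and every $T>0$ there are $\alpha_i,\beta_j\ge0$ such that $G_{ij}=e^{-\alpha_i-\beta_j}F_{ij}$ satisfies $|G_{ij}|\le T$, and $G$ differs from $F$ on a fraction at most $2\|G\|_*/(TM)$ of the entries.
\end{lemma}

\begin{proof}
Set $c_{ij}=\ln\max(1,|F_{ij}|/T)$. Egerv\'ary's theorem \cite{Egervary} states that for a non-negative square matrix $c$ there are $\alpha_i,\beta_j\ge0$ and a permutation $\rho$ with
\begin{align}
\alpha_i+\beta_j\ge c_{ij},\qquad \alpha_i+\beta_{\rho(i)}=c_{i\rho(i)}
\end{align}
for all $i,j$. The inequalities give $|G_{ij}|\le T$.

Let $I=\{i:c_{i\rho(i)}>0\}$. For $i\notin I$ we have $\alpha_i=\beta_{\rho(i)}=0$, so at most $|I|$ rows and $|I|$ columns are modified. For $i\in I$ we have $|G_{i\rho(i)}|=T$. Pairing $G$ with a signed partial permutation matrix, whose spectral norm is at most one, gives $T|I|\le\|G\|_*$.
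\end{proof}

\subsection{The hinge loss}

Let $F$ have rank at most $r$, and write its average hinge loss as $1-\gamma$, so that $\gamma=\av{\min(HF,1)}\le1$. We claim that
\begin{align}
\gamma\le4\sqrt{r\sigma}.
\label{eq:hinge}
\end{align}
We may assume $\gamma>0$. Apply Lemma~\ref{lem:scale} with $T=2/\sigma$ and define
\begin{align}
z=\sigma\sqrt{r\av{G^2}}.
\end{align}
The matrix $G$ has rank at most $r$, so $\|G\|_*\le M\sqrt{r\av{G^2}}=Mz/\sigma$. The fraction of modified entries is therefore at most $z$. Moreover, as in Forster's argument,
\begin{align}
\av{HG}\le\|H\|\,\|G\|_*/M^2\le z.
\end{align}

Each entry of $G$ has the sign of the corresponding entry of $F$, and its modulus is no larger. Hence $\min(H_{ij}F_{ij},1)$ is at most $H_{ij}G_{ij}$ on unmodified entries, and at most $H_{ij}G_{ij}+1$ on modified ones. Averaging gives
\begin{align}
\gamma\le2z.
\label{eq:gz}
\end{align}

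It remains to control $z$. Write $a_-=\max(0,-a)$. From $\min(a,1)\le1-a_-$ we get $\av{(HG)_-}\le\av{(HF)_-}\le1-\gamma$. Thus
\begin{align}
\av{G^2}\le T\av{|G|}&=T\big(\av{HG}+2\av{(HG)_-}\big)\nonumber\\
&\le T(z+2-2\gamma).
\end{align}
Multiplying by $r\sigma^2$ yields $z^2\le2r\sigma(z+2-2\gamma)$. We divide by $z^2$ and use \eqref{eq:gz}:
\begin{align}
1\le2r\sigma\left(\frac{2}{\gamma}+\frac{8(1-\gamma)}{\gamma^2}\right)\le\frac{16r\sigma}{\gamma^2}.
\end{align}
This proves \eqref{eq:hinge}.

\subsection{Duality and general convex losses}

For each column $j$, linear programming duality gives
\begin{align}
\min_{\phi\in U}\sum_i\max(0,1-H_{ij}\phi_i)=\max\sum_i w_{ij},
\end{align}
where the maximum is over $w_{1j},\ldots,w_{Mj}\in[0,1]$ satisfying \eqref{eq:balance} for this $j$. Both optima are attained, since the programs are feasible and bounded. The minimizers form the columns of a matrix of rank at most $r$. Summing over $j$ and applying \eqref{eq:hinge} to this matrix gives $\av{w}\ge1-4\sqrt{r\sigma}$.

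Finally, given $F$, take $U$ to be its column space. Then $\av{wHF}=0$, and \eqref{eq:jensen} gives \eqref{eq:rankloss}. This completes the proof of Theorem~\ref{thm:rank}.

We will apply the theorem to Hadamard matrices, which are sign matrices with orthogonal rows and have $\sigma=M^{-1/2}$. An example is $(-1)^{\xi\cdot\eta}$ with $\xi,\eta\in\{0,1\}^m$. Permuting rows or columns, or changing their signs, preserves this property.

\section{Image Classification}
\label{sec:images}

We now compare the two-dimensional SBS of \cite{GPC} with networks that use each pixel once. Consider $L\times L$ images with $D=2^q$ grey levels, written as $x_u\in\{0,1\}^q$. The label is
\begin{align}
f(\x)=\prod_{\{u,v\}}(-1)^{x_u\cdot x_v},
\label{eq:image}
\end{align}
where the product is over nearest neighbours of the open lattice.

\begin{theorem}\label{thm:image}
Let $L\ge3$. The labelling \eqref{eq:image} is a 2D-SBS and a snake-SBS of bond dimension $D$. Every one-copy network $F$ of width $\chi$ satisfies
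\begin{align}
\mathcal{L}_\ell(F)\ge\Big(1-4\sqrt{\chi}\,D^{-(L-1)/4}\Big)\,\ell(0).
\end{align}
\end{theorem}

\begin{proof}
Let the bond index of a string carry the value of the previous pixel. The string can then apply the factor $(-1)^{x_u\cdot x_v}$ on any chosen subset of its steps. Every lattice edge is a step of some string in both architectures, which proves the first claim.

For the second claim we may assume that every pixel has a leaf, by adding leaves with constant output. Jel\'inek \cite{Jelinek} proved that the $L\times L$ grid has rank-width $L-1$. This implies that every binary tree with the pixels as leaves has a node for which the adjacency matrix between the pixels below it and the other pixels has rank at least $L-1$ over $\mathbb{F}_2$. This node is internal, since $L-1\ge2$.

Choose a set $A$ of $L-1$ pixels below the node and a set $B$ of $L-1$ pixels not below it, with an invertible adjacency matrix between them. Fix all other pixels. The exponent of $f$ becomes a nondegenerate bilinear form in $\x_A$ and $\x_B$ over $\mathbb{F}_2$, plus a function of $\x_A$ and a function of $\x_B$. Hence $f$ is a Hadamard matrix of order $D^{L-1}$. The score is linear in the output of the node, so as a matrix in $\x_A,\x_B$ it has rank at most $\chi$. We apply \eqref{eq:rankloss} and average over the fixed pixels.
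\end{proof}

Reducing the cross-entropy by a fraction $\epsilon$ thus requires $\chi\ge\epsilon^2D^{(L-1)/2}/16$. Conversely, any 2D-SBS with open strings is a MPS of bond dimension $D^{L+1}$ when read row by row. The exponent is therefore determined up to a factor $2+o(1)$.

The bound is already strong at the image size used in \cite{GPC}. For $L=28$ and $D=8$, a MPS or tree of bond dimension $10^6$ has a score of width below $2^{21}$. Its cross-entropy on \eqref{eq:image} is then above $0.995\ln2$, whereas a SBS of bond dimension $8$ reaches an arbitrarily small value.

\section{A Hierarchy in the Number of Copies}
\label{sec:hierarchy}

A single cut no longer suffices when the competing network also copies its inputs, since a variable may appear on both sides. In this section we define tasks with more interactions than $k$ copies can keep local, state the hierarchy, and reduce it to Theorem~\ref{thm:rank}.

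\subsection{Classification tasks}

Let $k\ge1$ and $\kappa=k+1$. Take $N=nb$ binary variables and $\kappa$ partitions of them, indexed by $s=0,\ldots,k$, each into $n$ blocks of size $b$. Define
\begin{align}
f(\x)=\prod_{s=0}^{k}\ \prod_{\text{blocks $B$ of $s$}}\ \prod_{\substack{u,v\in B\\u<v}}(-1)^{x_ux_v}.
\label{eq:task}
\end{align}
Let $P_s$ be the orthogonal projector on $\mathbb{R}^N$ that averages over each block of partition $s$. Let $J$ be the projector on constant vectors, and set $\Pi_s=P_s-J$. We require the partitions to be nearly independent:
\begin{align}
\|\Pi_s\Pi_{s'}\|\le\lambda:=\frac{1}{8\kappa^2}\qquad(s\ne s').
\label{eq:overlap}
\end{align}
We use two families with this property.

\emph{Lines in an image.} Let $L\ge k$ be prime and arrange the variables on an $L\times L$ torus. The partitions consist of the lines in $\kappa$ distinct directions, such as rows, columns and diagonals. Two nonparallel lines meet exactly once, so $P_sP_{s'}=J$ and $\Pi_s\Pi_{s'}=0$. Here $n=L$.

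\emph{Expanding blocks.} Let $d$ be a prime between $32\kappa^2$ and $64\kappa^2$. For every $n$ there are $d$ permutations $\pi_a$ of $\{1,\ldots,n\}$, indexed by $a\in\mathbb{F}_d$, whose average permutation matrix $W$ has norm at most $2\sqrt{d-1}/d$ on vectors of mean zero \cite{MSS}. They can be found in deterministic polynomial time \cite{Cohen}.

Index the variables by $(i,a,a')\in\{1,\ldots,n\}\times\mathbb{F}_d^2$, and let partition $s$ group them by the value of $\pi_{a+sa'}(i)$. Each block has $b=d^2$ elements. For $s\ne s'$ and a uniformly random triple, $i$, $a+sa'$ and $a+s'a'$ are independent and uniform. If $g$ and $h$ have mean zero and mean square one, then
\begin{align}
\big|\E\,g(\pi_{a+sa'}(i))\,h(\pi_{a+s'a'}(i))\big|
&=\big|\E_i\,(Wg)_i(Wh)_i\big|\nonumber\\
&\le4/d\le\lambda,
\end{align}
which is \eqref{eq:overlap}. Here $n\ge N/(64\kappa^2)^2$ is linear in $N$.

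\subsection{Main result}

We allow the competing score to be a sum of $K$ networks, each with its own tree. This covers linear combinations of different architectures, as well as the use of a different geometry for each class.

\begin{theorem}\label{thm:main}
Let $f$ be given by \eqref{eq:task}, with partitions satisfying \eqref{eq:overlap}.

(a) The function $f$ is a SBS with $k+1$ strings of bond dimension $2$ and entries in $\{0,\pm1\}$. It is also a MPS of bond dimension $2^{(k+1)n}$.

(b) Let $K\ge1$ and suppose that
\begin{align}
\nu:=\frac{n}{(2K)^{25k}}\ge1.
\end{align}
If $F=F_1+\cdots+F_K$ is a sum of $k$-copy networks of width at most $2^\nu$, then for every convex $\ell\ge0$,
\begin{align}
\mathcal{L}_\ell(F)\ge(1-2^{-\nu})\,\ell(0).
\end{align}
\end{theorem}

For fixed $k$ and $K$, the width needed to reduce the cross-entropy by any constant fraction is thus $2^{\Theta(N)}$ for expanding blocks, and $2^{\Theta(L)}$ for lines in an image. For example, adding diagonal strings to the rows and columns gives an exponential advantage over all two-copy networks.

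The parameters may also grow with $N$. For expanding blocks, $\nu\ge\sqrt N$ whenever $k\log(2K)\le c\log N$, with an absolute constant $c>0$. The hierarchy therefore extends to logarithmically many copies, and for fixed $k$ it holds against sums of $N^{\Omega(1/k)}$ networks. We have not optimized the constant $25$.

\subsection{Representation with $k+1$ strings}

To prove part (a), define
\begin{align}
\Omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
e=\begin{pmatrix}1\\0\end{pmatrix},\quad
\Gamma=e\begin{pmatrix}1&1\end{pmatrix}.
\end{align}
A block containing $j$ ones contributes to \eqref{eq:task} the factor
\begin{align}
(-1)^{j(j-1)/2}=\begin{pmatrix}1&1\end{pmatrix}\Omega^je,
\label{eq:block}
\end{align}
since both sides repeat the values $1,1,-1,-1$. String $s$ visits the blocks of partition $s$ one after another. It carries $\Gamma\Omega^{x_u}$ on the first variable of each block and $\Omega^{x_u}$ on the others. As $\Gamma$ has rank one, the trace is the product of the factors \eqref{eq:block}.

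For the MPS, keep one two-dimensional register for each of the $\kappa n$ blocks, initially in the state $e$. Variable $u$ applies $\Omega^{x_u}$ to the registers of its blocks. At the end, every register is contracted with $(1\ \,1)$.

\subsection{Cutting the networks}

We turn to part (b). Cutting a computation into pieces and colouring them at random is a method from the theory of branching programs \cite{BRS,Thathachar,BJS}. Restricting a quadratic form to an induced matching is also standard in communication complexity \cite{Jukna}. We combine these methods with a spectral count that distinguishes $k$ from $k+1$.

Set
\begin{align}
\Lambda=(2K)^k,\qquad\delta=\Lambda^{-11},\qquad r=2^{\nu\Lambda^{13}}.
\end{align}
We will use $\Lambda\ge2$, $\kappa K\le\Lambda$, $4k\le\Lambda^2$ and $N\ge n=\nu\Lambda^{25}$. In particular, $\delta$ and $1/n$ are both at most $1/(8\kappa^2)$. We say that a set of leaves contains a variable if the variable is assigned to one of these leaves.

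\begin{lemma}\label{lem:cut}
The leaves of each $F_t$ can be partitioned into pieces of size at most $\delta N$, such that $F_t$ is a sum of at most $r$ products. Each product has one factor per piece, depending only on the variables contained in that piece.
\end{lemma}

\begin{proof}
Let $h=\lfloor\delta N/2\rfloor$, so that $h\ge2$ and $h\ge\delta N/4$. Repeatedly select a deepest node with at least $h$ unused leaves below it, and make these leaves a piece. The node is internal. Each child has fewer than $h$ unused leaves, so the piece has fewer than $2h$ leaves. The leaves left over at the end form a last, possibly empty, piece.

At most $kN/h\le4k/\delta\le\Lambda^{13}$ nodes are selected. Expand the output of each of them in the standard basis. By multilinearity this gives at most $(2^\nu)^{\Lambda^{13}}=r$ terms, each of which factorizes over the pieces.
\end{proof}

\subsection{Interactions missed by $k$ copies}

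Let $c(u,v)=b\sum_s(P_s)_{uv}$ be the number of partitions in which $u$ and $v$ share a block. Let $\mathcal G$ be the graph whose edges are the pairs $u\ne v$ with $c(u,v)$ odd. Its degrees are at most $\Delta=\kappa b$, and
\begin{align}
f(\x)=(-1)^{Q(\x)},\qquad Q(\x)=\sum_{\{u,v\}\in\mathcal G}x_ux_v.
\label{eq:Q}
\end{align}
An ordered edge $(u,v)$ is \emph{missed} by $F_t$ if no piece of $F_t$ contains both $u$ and $v$.

\begin{lemma}\label{lem:missed}
Each $F_t$ misses at least $Nb/2$ ordered edges.
\end{lemma}

\begin{proof}
Every pair with $c(u,v)=1$ is an edge, because $c(u,u)=\kappa\ge2$. We count such pairs. Since $\Pi_s$ has rank below $n$, we have for $s\ne s'$
\begin{align}
\Tr(P_sP_{s'})=1+\Tr(\Pi_s\Pi_{s'}\Pi_s)\le1+n\lambda^2.
\end{align}
Summing over all ordered pairs $(u,v)$ gives $\sum c=\kappa Nb$ and
\begin{align}
\sum c(c-1)&=b^2\sum_{s\ne s'}\Tr(P_sP_{s'})\nonumber\\
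&\le\kappa^2Nb\,(1/n+\lambda^2).
\end{align}
The indicator of $c=1$ is at least $c-c(c-1)$. The number of ordered pairs with $c=1$ is therefore at least
\begin{align}
Nb\,\big[k+1-\kappa^2(1/n+\lambda^2)\big].
\label{eq:total}
\end{align}

Next we bound the number of pairs inside pieces. The operator $\sum_s\Pi_s$ has the same norm as the block Gram matrix $(\Pi_s\Pi_{s'})_{s,s'}$, which is at most $1+k\lambda$. If $S$ is the set of variables of a piece, then $|S|\le\delta N$ and
\begin{align}
\sum_{u,v\in S}c(u,v)&=b\,\mathbf 1_S^{T}\Big(\kappa J+\sum_s\Pi_s\Big)\mathbf 1_S\nonumber\\
&\le b|S|\,(\kappa\delta+1+k\lambda).
\end{align}
The sizes $|S|$ add up to at most $kN$. Hence at most $Nb[k+\kappa^2(\delta+\lambda)]$ of the pairs counted in \eqref{eq:total} lie in a common piece. The number of missed edges is at least
\begin{align}
Nb\,\big[1-\kappa^2(1/n+\lambda^2+\delta+\lambda)\big]\ge Nb/2,
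\end{align}
as each of the four terms is at most $1/(8\kappa^2)$.
\end{proof}

\subsection{Choosing the free variables}

We now select, for every network, a set of missed edges whose first endpoints are separated from all other selected variables.

\begin{lemma}\label{lem:match}
Let $m=\lfloor n/\Lambda^9\rfloor$. There are pairwise disjoint sets of $m$ variables $A_1,B_1,\ldots,A_K,B_K$, with union $V$, such that:

(i) the subgraph of $\mathcal G$ induced on $V$ consists of a perfect matching between $A_t$ and $B_t$ for each $t$;

(ii) no piece of $F_t$ contains both a variable of $A_t$ and a variable of $V\setminus A_t$.
\end{lemma}

\begin{proof}
Mark each piece of each network independently with probability $1/(2K)$. Call an ordered edge $(u,v)$ missed by $F_t$ \emph{good for $t$} if all pieces of $F_t$ containing $u$ are marked, and all other pieces containing $u$ or $v$, in any of the $K$ networks, are unmarked. Since the edge is missed, all pieces containing $v$ are then unmarked.

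This event requires at most $k$ pieces to be marked and at most $(2K-1)k$ to be unmarked. Its probability is at least
\begin{align}
(2K)^{-k}\Big(1-\frac1{2K}\Big)^{(2K-1)k}\ge\frac{3^{-k}}{\Lambda}\ge\Lambda^{-3}.
\end{align}
Let $X_t$ be the number of edges good for $t$. Lemma~\ref{lem:missed} gives $\E X_t\ge Nb/(2\Lambda^3)$.

The event for one edge depends on at most $2kK$ pieces. Each piece contains at most $\delta N$ variables, and each variable belongs to at most $2\Delta$ ordered edges. The event therefore shares a piece with at most $4kK\delta N\Delta$ of the events counted by $X_t$, itself included. It follows that $\operatorname{Var}X_t\le4kK\delta N\Delta\,\E X_t$. Chebyshev's inequality yields
\begin{align}
\sum_{t=1}^K\Pr\Big[X_t<\tfrac12\E X_t\Big]\le32k\kappa K^2\delta\Lambda^3\le\frac{32}{\Lambda^6}<1.
\end{align}
We can thus fix a marking with $X_t\ge Nb/(4\Lambda^3)$ for all $t$.

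Now choose $m$ good edges for each $t$, one at a time. After each choice, discard all ordered edges with an endpoint equal or adjacent to an endpoint of the chosen edge. There are at most $2\Delta$ such vertices, so at most $4\Delta^2$ ordered edges are discarded. Before any choice, the number already discarded is strictly less than
\begin{align}
4Km\Delta^2\le\frac{4K\kappa^2Nb}{\Lambda^9}\le\frac{Nb}{4\Lambda^3},
\end{align}
so a good edge is always available.

Let $A_t$ and $B_t$ be the first and second endpoints of the edges chosen for $t$. The discarding rule gives disjointness and (i). In the network $F_t$, variables of $A_t$ occur only in marked pieces and variables of $V\setminus A_t$ only in unmarked pieces. This gives (ii).
\end{proof}

\subsection{Bounding the loss}

Fix the variables outside $V$ arbitrarily. Let $\xi_t,\eta_t\in\{0,1\}^m$ be the values of the variables in $A_t$ and $B_t$, ordered according to the matching. By Lemma~\ref{lem:match}(i), $Q$ equals $\sum_t\xi_t\cdot\eta_t$ plus an affine function. Hence
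\begin{align}
f=\prod_{t=1}^KH_t(\xi_t,\eta_t),
\end{align}
where each $H_t$ is a Hadamard matrix of order $2^m$.

By Lemmas~\ref{lem:cut} and \ref{lem:match}(ii), $F_t$ is a sum of at most $r$ terms $\phi(\xi_t)\psi$, with $\psi$ independent of $\xi_t$. Let $U_t$ be the span of these functions $\phi$. For every value of the other free variables, $F_t$ belongs to $U_t$ as a function of $\xi_t$.

Theorem~\ref{thm:rank}, applied to $H_t$ and $U_t$, provides weights $w_t(\xi_t,\eta_t)$. We multiply them, as one does with dual witnesses for threshold degree \cite{ODonnell}, and set $w=\prod_tw_t$. Summing first over $\xi_t$ and using \eqref{eq:balance} gives $\E[wfF_t]=0$ for each $t$. Thus $\E[wfF]=0$. The $w_t$ depend on disjoint variables and take values in $[0,1]$, so
\begin{align}
1-\E[w]\le\sum_t\big(1-\av{w_t}\big)\le4K\sqrt r\,2^{-m/4}.
\end{align}
We have $m=\lfloor\nu\Lambda^{16}\rfloor\ge4\nu\Lambda^{13}$ and $4K\le2\Lambda\le2^\Lambda$. The right-hand side is therefore at most
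\begin{align}
2^{\Lambda-\nu\Lambda^{13}/2}\le2^{-\nu}.
\end{align}
We apply \eqref{eq:jensen} and average over the fixed variables. This completes the proof of Theorem~\ref{thm:main}.

\section{Other Models and Measures of Error}

We finally discuss what the hierarchy implies for graphical models and quantum states, and why convexity of the loss is needed.

\subsection{Graphical models and Born machines}

Reference~\cite{GPC} also considers the rule $p(\x,y)\propto\GTN(\x,y)$ with non-negative tensors, which defines a graphical model, and the Born rule $p(\x,y)\propto\GTN(\x,y)^2$. In all three cases, the prediction of a $k$-copy network of width $\chi$ is the sign of a $k$-copy network of width at most $2\chi^2$. If this sign were correct on every input, with ties counted as errors, a multiple of that network would have zero hinge loss. Theorem~\ref{thm:main} therefore implies that exact classification requires $\chi>2^{(\nu-1)/2}$ under each of the three rules.

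\subsection{Quantum states}

The graph state $|f\rangle=2^{-N/2}\sum_\x f(\x)|\x\rangle$ is a SBS with $k+1$ strings of bond dimension $2$. Let $\Psi\ne0$ be a sum of $K$ complex $k$-copy networks of width at most $2^{\nu-1}$. For any $\zeta\in\mathbb C$, separating real and imaginary parts shows that $\operatorname{Re}(\zeta\Psi)$ satisfies the hypothesis of Theorem~\ref{thm:main}(b). With the square loss we obtain
\begin{align}
1-\frac{|\langle f|\Psi\rangle|^2}{\langle\Psi|\Psi\rangle}&=\min_\zeta\E|f-\zeta\Psi|^2\nonumber\\
&\ge\min_\zeta\E\big(1-f\operatorname{Re}(\zeta\Psi)\big)^2\nonumber\\
&\ge1-2^{-\nu}.
\end{align}
For expanding blocks and fixed $k$, removing one string thus leaves an exponentially small fidelity, unless the bond dimension is exponential in $N$. This holds however the remaining strings are rearranged.

\subsection{Classification accuracy}

Theorem~\ref{thm:main} becomes false if the loss is replaced by the fraction of misclassified inputs. The reason is the one that gives the Hadamard matrix a small approximate sign-rank \cite{Bindua}.

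Each term of $Q$ in \eqref{eq:Q} shares a variable with at most $2\Delta$ terms, so $\operatorname{Var}Q\le N\Delta^2$. With probability at least $1-\epsilon$, the integer $Q$ lies within $\Delta\sqrt{N/\epsilon}$ of its mean. On this range, $(-1)^Q$ agrees with a polynomial in $Q$ of degree at most $2\Delta\sqrt{N/\epsilon}$. Expanded in the bits, this polynomial has at most $(N+1)^{4\Delta\sqrt{N/\epsilon}}$ monomials, and is a MPS of this bond dimension.

For expanding blocks and fixed $k$, a MPS of bond dimension $2^{O(\sqrt N\log N)}$ therefore has accuracy at least $99\%$. Yet every MPS of that size has a cross-entropy of at least $(1-2^{-\Omega(N)})\ln2$. Our results do not determine the smallest width needed for a given accuracy below $100\%$.

\section{Conclusion}

We have shown that generalized tensor networks form a strict hierarchy in the number of copies of the input, and that the gap between consecutive levels is exponential in the number of variables. The gap appears in the cross-entropy itself, and cannot be closed by changing the geometry, the local features or the size of the weights. This gives a rigorous counterpart, at every number of copies, to the advantage observed in \cite{GPC}. The loss bound behind these results only uses the rank of the score, and so applies to other low-rank classifiers as well. It remains open whether the hierarchy continues beyond logarithmically many strings, and whether a comparable separation holds between real and non-negative strings.

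\end{document}
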